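\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\S}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[Asymmetric mean field equation with arbitrary parameters]{Blow-up masses, topological degree and existence results for an asymmetric mean field equation with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mean field equation, Blow-up analysis, Leray--Schauder degree, Variational methods}

\begin{abstract}
We study the mean field equation with nonlinearities $e^u$ and $e^{-au}$, $0<a\le1$, on a closed surface, with no upper bound on its two parameters. The local blow-up masses form a locally finite set. It reduces to the masses of bubble towers exactly when $a=1/2$ or $a=1$, which disproves a conjecture of Pistoia and Ricciardi for all other $a$.

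Outside a locally finite union of half-lines we prove compactness, compute the Leray--Schauder degree on every surface, and prove existence in positive genus. On the sphere we use Smith theory to obtain existence for all non-critical parameters if $a=1$, and in unbounded ranges if $a<1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
-\Delta u=\rho_1\left(\frac{h_1e^{u}}{\int_M h_1e^{u}\,dV_g}-1\right)-a\rho_2\left(\frac{h_2e^{-au}}{\int_M h_2e^{-au}\,dV_g}-1\right)
\end{equation}
on a closed, connected, orientable surface $(M,g)$ of area one. Here $a\in(0,1]$, $\rho_1,\rho_2>0$, the weights $h_1,h_2$ are smooth and positive, and $u$ has zero average. In the statistical theory of two-dimensional turbulence, \eqref{eq} describes two species of vortices with intensities $1$ and $-a$, see \cite{SS}.

For $\rho_2=0$ the picture is well understood: each blow-up point carries mass $8\pi$ \cite{BM,LS}, and for $\rho_1\notin8\pi\N$ the degree is known \cite{CL} and a solution exists \cite{Dj}. The masses are also known for the sinh-Gordon case $a=1$ \cite{JWYZ,JWY1} and for the Tzitz\'eica case $a=1/2$ \cite{JY}. For general $a$, Jevnikar \cite{J} determined them when $\rho_1<8\pi$, when $\rho_2<8\pi/a^2$, and when both $\rho_1<16\pi$ and $\rho_2<16\pi/a^2$. He deduced compactness and existence in these ranges, in one subcase only for positive genus. Our aim is to remove the bounds on $\rho=(\rho_1,\rho_2)$.

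\medskip

We begin with the blow-up analysis. A sequence of pairs of positive $C^1$ functions $(f_{1,k},f_{2,k})$ on a disc $D\subset\R^2$ is called \emph{admissible} if $\int_D(f_{1,k}+f_{2,k})\le C$ and, setting
$$
F_k=f_{1,k}-af_{2,k},\qquad U_k(x)=-\frac1{2\pi}\int_D\log|x-y|\,F_k(y)\,dy,
$$
the functions $g_{1,k}=\log f_{1,k}-U_k$ and $g_{2,k}=\log f_{2,k}+aU_k$ have locally uniformly bounded gradients. By Green's formula, for bounded $\rho$ the densities $\rho_1h_1e^u/\int h_1e^u$ and $\rho_2h_2e^{-au}/\int h_2e^{-au}$ of solutions to \eqref{eq} give admissible sequences in isothermal charts.

Suppose $f_{i,k}\,dx\rightharpoonup\mu_i$. An atom $p$ of $\mu_1+\mu_2$ is a \emph{blow-up point}. We measure its \emph{local mass}, and the parameters, in the following units:
$$
\s=\left(\frac{\mu_1(\{p\})}{8\pi},\frac{a^2\mu_2(\{p\})}{8\pi}\right),\qquad \hat\rho=\left(\frac{\rho_1}{8\pi},\frac{a^2\rho_2}{8\pi}\right).
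$$
Let $\Gamma_a$ be the set of local masses of all admissible sequences, and put
$$
q(\s)=\s_1-\frac{\s_2}a,\qquad m(\s)=\s_1+\frac{\s_2}{a^2},\qquad Q=q^2-m.
$$
The parabola $\{Q=0\}$ is parametrized by the value of $q$:
$$
P(q)=\left(\frac{q(aq+1)}{1+a},\ \frac{a^2q(q-1)}{1+a}\right).
$$

\begin{theorem}\label{th:mass}
Every $\s\in\Gamma_a$ satisfies $Q(\s)=0$. Moreover, there are $N\ge0$, $s\ge0$ and $\s^1,\dots,\s^N\in\Gamma_a$ with $m(\s^j)\le m(\s)-\frac1{16\pi}$ such that
$$
\s-\sum_{j=1}^N\s^j=\begin{cases}(s,0)&\text{if }q(\s)>0,\\ (0,s)&\text{if }q(\s)<0.\end{cases}
$$
If $s>0$, each $q(\s^j)$ has the sign opposite to that of $q(\s)$. Consequently $\Gamma_a$ is locally finite, and every nonzero coordinate of an element of $\Gamma_a$ is at least $1$.
\end{theorem}

The theorem gives a finite, computable list of candidates below any bound. In particular it contains the lists of \cite{J}. A recursion of this kind on the Pohozaev conic was used for the singular Toda system in \cite{LWZ}.

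Let $\omega=1+1/a$ and
$$
\W_a=\big\{P(q):\ q\in\omega\Z\cup(1+\omega\Z),\ q\ne0\big\}.
$$
These are the masses of towers of concentric bubbles with alternating signs, the innermost bubble having either sign. Pistoia and Ricciardi \cite{PR} constructed such towers for a Dirichlet problem which includes
\begin{equation}\label{dir}
-\Delta u=\e\,(e^u-ae^{-au})\ \text{ in }B_1,\qquad u=0\ \text{ on }\partial B_1,\qquad \e\to0,
\end{equation}
and conjectured that only tower masses occur. We decide this for every $a$.

\begin{theorem}\label{th:new}
We have $\W_a\subset\Gamma_a$, with equality if and only if $a\in\{1/2,1\}$. For any other $a$, some $\tau\in\Gamma_a\setminus\W_a$ is the local mass of a sequence of solutions to \eqref{dir}, and also of a sequence of solutions to \eqref{eq} on the round sphere with $h_1=h_2=1$. If $a<1/2$ one can take
$$
\tau=\Big(5,\ 5a+\tfrac12+\tfrac12\sqrt{1+20a+20a^2}\Big).
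$$
\end{theorem}

Let $\Sigma$ be the set of finite sums of elements of $\Gamma_a$, including $0$. We call $\rho$ \emph{critical} if, for some $\tau\in\Sigma$, we have $\hat\rho\ge\tau$ with equality in at least one coordinate. The critical parameters form a locally finite union of half-lines. For $a\in\{1/2,1\}$, $\rho$ is critical exactly when $\hat\rho_1\in\N$ or $\hat\rho_2\in\N$.

\begin{theorem}\label{th:comp}
Let $\rho$ vary in a compact set of non-critical parameters and let $\log h_1,\log h_2$ be bounded in $C^1(M)$. Then the solutions of \eqref{eq} are bounded in $C^{2,\alpha}(M)$ for $0<\alpha<1$.
\end{theorem}

Hence the Leray--Schauder degree $d(\rho)$ of \eqref{eq} is defined for non-critical $\rho$. For $a=1$ it was computed in \cite{JWY2} when $\rho_1<16\pi$. To state the general formula, set
$$
\Theta(X)=\sum_{j\in\Z}\big(X^{P(j\omega)}-X^{P(1+j\omega)}\big)=1-X_1-X_2+X_1X_2^{1+2a}+X_1^{1+2/a}X_2-\cdots,
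$$
where $X^\tau=X_1^{\tau_1}X_2^{\tau_2}$. For a formal series $Z=\sum c_\tau X^\tau$ we write $\langle Z,\hat\rho\rangle=\sum_{\tau<\hat\rho}c_\tau$.

\begin{theorem}\label{th:deg}
For all $a\in(0,1]$, all $M$ and all non-critical $\rho$,
$$
d(\rho)=\big\langle\Theta^{\chi(M)},\hat\rho\big\rangle .
$$
\end{theorem}

The closest results are the recent degree formulas for $SU(3)$ Toda systems in \cite{LLWYZ1,LLWYZ2}, proved by a detailed study of bubbling solutions. For surfaces with boundary, \cite{HWZ} obtains a product formula by interpolation of Green operators and localization. We also reduce the degree to a product of local series. We then determine these series from symmetry and the Pohozaev identity alone, so that the bubbles of Theorem \ref{th:new} never have to be described.

\medskip

We turn to existence. The degree may vanish, so further arguments are needed. For positive genus, Theorem \ref{th:comp} lets us run the min-max scheme of \cite{BJMR}, where the case $a=1$ is treated.

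\begin{theorem}\label{th:genus}
If $M$ has positive genus, then \eqref{eq} has a solution for every $a\in(0,1]$ and every non-critical $\rho$.
\end{theorem}

That scheme is not available on the sphere, where the problem is recorded as open in \cite{J} even for $a=1$. We show that a non-zero degree in a suitable class of \emph{symmetric} functions yields solutions for \emph{arbitrary} data.

\begin{theorem}\label{th:sphere}
Let $M$ be a sphere, with any metric and any weights, and let $\rho$ be non-critical. Then \eqref{eq} has a solution in each of the following cases:
\begin{enumerate}
\item $a=1$;
\item $\rho_1<32\pi$ or $\rho_2<32\pi/a^2$;
\item $\rho_1$ exceeds a constant depending only on $a$ and $\rho_2$;
\item $a\ge1/4$ and $\rho_2$ exceeds a constant depending only on $a$ and $\rho_1$.
\end{enumerate}
\end{theorem}

Thus the sinh-Gordon equation is solvable on every closed orientable surface whenever $\rho_1,\rho_2\notin8\pi\N$. Case (2) contains all the ranges of \cite{J} and removes the genus assumption made there.

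\begin{remark}
For $a<1$ we do not prove existence on the sphere for all non-critical $\rho$. The parameters not covered by Theorems \ref{th:deg}, \ref{th:sphere} or Proposition \ref{p:smith} remain open. Also, we do not claim that every candidate allowed by Theorem \ref{th:mass} occurs.
\end{remark}

Section \ref{s:blow} contains the proofs of Theorems \ref{th:mass} and \ref{th:comp}. Theorem \ref{th:deg} is proved in Section \ref{s:deg} and Theorem \ref{th:new} in Section \ref{s:new}. Sections \ref{s:genus} and \ref{s:sphere} are devoted to existence.

\medskip
\begin{center}\textbf{Notation}\end{center}
\smallskip

Inequalities between pairs are meant in each coordinate. The \emph{mass} of a set is the integral of $f_1+f_2$ over it. We pass to subsequences without relabeling. The space $\mathring H^1(M)$ of $H^1$ functions with zero average has the norm $\|u\|=\|\nabla u\|_{L^2}$. On it, \eqref{eq} is the Euler--Lagrange equation of
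$$
J_\rho(u)=\frac12\|u\|^2-\rho_1\log\int_Mh_1e^u\,dV_g-\rho_2\log\int_Mh_2e^{-au}\,dV_g.
$$
Formal series have integer coefficients and locally finite support in $[0,\infty)^2$. Those with constant term $1$ are invertible. We write $Z(X^n)=Z(X_1^n,X_2^n)$.

The reflections $q\mapsto1-q$ and $q\mapsto-1/a-q$ act on $\s=P(q)$ respectively by
\begin{equation}\label{refl}
\s\mapsto(1+2\s_2/a-\s_1,\ \s_2),\qquad \s\mapsto(\s_1,\ 1+2a\s_1-\s_2).
\end{equation}
They generate a group with fundamental domain $[-\frac1{2a},\frac12]$, and the orbit of $0$ is $\omega\Z\cup(1+\omega\Z)$. Starting from $0$, the successive gaps between the coordinates of points of $\W_a$ are
\begin{equation}\label{gaps}
1,\ \tfrac2a,\ 3,\ \tfrac4a,\ 5,\dots\ \ \text{(first coordinate)},\qquad 1,\ 2a,\ 3,\ 4a,\ 5,\dots\ \ \text{(second coordinate)}.
\end{equation}

\section{Blow-up limits}\label{s:blow}

We use the Brezis--Merle inequality \cite{BM} in the following form: if $w$ is the logarithmic potential of a function with $L^1$ norm at most $\pi$, supported in $B_2$, then $e^{|w|}$ is bounded in $L^3(B_2)$.

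\begin{lemma}\label{l:reg}
Let $(f_{1,k},f_{2,k})$ be admissible and $D'\Subset D$. If $B_{2r}(x)\subset D'$ has mass at most $\pi$, then $r^2f_{i,k}+r|\nabla\log f_{i,k}|\le C$ in $B_r(x)$, with $C$ independent of $k,x,r$.
\end{lemma}

\begin{proof}
Rescale so that $B_{2r}(x)=B_2$, and let $w$ be the potential of $F_k\mathbf 1_{B_2}$. Then $\log f_{1,k}-w$ and $\log f_{2,k}+aw$ have bounded gradients in $B_{7/4}$. They are bounded above there, by Jensen's inequality and the mass bound. Hence $f_{i,k}$ is bounded in $L^3(B_{7/4})$, and $w$ is bounded in $C^1(B_1)$.
\end{proof}

So the blow-up set $S$ is finite. Outside $S$ the functions $f_{i,k}$ converge locally uniformly to a limit $f_i$, which is either positive or identically zero.

For a vector field $\xi\in C_c^\infty(D;\R^2)$, integrate $\operatorname{div}((f_{1,k}+f_{2,k})\xi)$ and symmetrize as in \cite{OS}. Dropping the index $k$, we get the Pohozaev identity
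\begin{multline}\label{poh}
\int_D(f_1+f_2)\operatorname{div}\xi+\int_D\xi\cdot(f_1\nabla g_1+f_2\nabla g_2)\\
=\frac1{4\pi}\iint_{D\times D}\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}F(x)F(y)\,dx\,dy .
\end{multline}

\begin{proof}[Proof of Theorem \ref{th:mass}]
Let $0$ be a blow-up point with local mass $\s$.

\emph{Step 1: the parabola.} Take $\xi(x)=x\,\zeta(x/r)$ in \eqref{poh}, where $\zeta$ is a cut-off equal to $1$ near $0$. The kernel on the right is bounded uniformly in $r$ and equals $1$ near $(0,0)$. Letting $k\to\infty$ and then $r\to0$ gives $16\pi m(\s)=16\pi q(\s)^2$. Since $\s\ge0$ and $\s\neq0$, it follows that
$$
q(\s)\ge1\quad\text{or}\quad q(\s)\le-1/a .
$$
In particular $m(\s)\ge1$.

\emph{Step 2: the neck.} Fix a small $r_0$ with $(\mu_1+\mu_2)(\overline B_{3r_0}\setminus\{0\})<1/4$. Let $B_{r_k}(x_k)$ have the least radius among the discs in $B_{r_0}$ of mass $8\pi m(\s)-1/2$. Then $r_k\to0$ and $x_k\to0$, and for large $k$ the annulus $B_{2r_0}(x_k)\setminus B_{r_k}(x_k)$ has mass less than $1$.

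Let $A_{i,k}(t)$ be the mean of $\log(|x-x_k|^2f_{i,k})$ on the circle $|x-x_k|=e^t$, where $2r_k\le e^t\le r_0$. By Lemma \ref{l:reg}, $A_{i,k}\le C$, and $\log f_{i,k}$ has bounded oscillation on these circles. Setting $8\pi q_k(t)=\int_{B_{e^t}(x_k)}F_k$, we have
$$
A_{1,k}'=2-4q_k+O(e^t),\qquad A_{2,k}'=2+4aq_k+O(e^t),\qquad |q_k-q(\s)|\le\frac1{4\pi}.
$$
We may assume that $r_0$ was chosen so that the error terms are at most $1/2$. If $q(\s)\ge1$, then $A'_{1,k}\le-1$ and $A'_{2,k}\ge1$. Therefore
\begin{equation}\label{neck}
r^2f_{1,k}(x)\le C\,\frac{r_k}r,\qquad r^2f_{2,k}(x)\le Cr\qquad\text{for }2r_k\le r=|x-x_k|\le r_0 .
\end{equation}
If $q(\s)\le-1/a$, the same holds with the two components exchanged. In particular
\begin{equation}\label{van}
q(\s)>0\ \Longrightarrow\ f_1\equiv0,\qquad q(\s)<0\ \Longrightarrow\ f_2\equiv0 .
\end{equation}

\emph{Step 3: rescaling.} The functions $\hat f_{i,k}(y)=r_k^2f_{i,k}(x_k+r_ky)$ are admissible on every disc. Let $p_1,\dots,p_N$ be their blow-up points, $\s^j\in\Gamma_a$ the local masses, and $\hat f_i$ the limits. The minimality of $r_k$ gives $8\pi m(\s^j)\le8\pi m(\s)-1/2$. By \eqref{neck}, the annulus $Rr_k\le|x-x_k|\le r$ has mass at most $C(1/R+r)$. Hence
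$$
\s=\sum_j\s^j+\frac1{8\pi}\left(\int_{\R^2}\hat f_1,\ a^2\int_{\R^2}\hat f_2\right).
$$
If $q(\s)>0$, then \eqref{neck} gives $\hat f_2\equiv0$. If moreover $\hat f_1\not\equiv0$, then \eqref{van}, applied at $p_j$, gives $q(\s^j)<0$. The case $q(\s)<0$ is symmetric.

\emph{Step 4: finiteness.} We have $N\le m(\s)$, one coordinate of $\s$ equals that of $\sum\s^j$, and a line meets the parabola at most twice. By induction on $\ell$, the set $\{\s\in\Gamma_a:16\pi m(\s)\le\ell\}$ is therefore finite. Finally, either $q(\s)\ge1$, and then $\s_1\ge1$, or $\s_1=\sum\s_1^j$. By induction $\s_1\in\{0\}\cup[1,\infty)$. The same argument applies to $\s_2$.
\end{proof}

The following lemma recovers, in our setting, the quantization of \cite{JWY1,JY}.

\begin{lemma}\label{l:int}
If $a\in\{1/2,1\}$, then $\Gamma_a\subset\W_a\subset\Z^2$.
\end{lemma}

\begin{proof}
We first show by induction that $\Gamma_a\subset\Z^2$. Suppose that $\s^j\in\Z^2$ and $s>0$ in Step 3. If $q(\s)>0$, put $w=\log\hat f_1$ and $\alpha_j=-2q(\s^j)$. If $q(\s)<0$, put $w=\log(a^2\hat f_2)$ and $\alpha_j=2aq(\s^j)$. After rescaling, the gradients of $g_{i,k}$ are $O(r_k)$, so
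$$
\Delta w+e^w=4\pi\sum_j\alpha_j\delta_{p_j}\ \text{ in }\R^2,\qquad\int_{\R^2}e^w=8\pi s .
$$
The $\alpha_j$ are positive integers. The developing map of such a solution is rational, so $s\in\N$, see \cite[Section 2]{LWYZ}.

The reflections \eqref{refl} preserve $\Z^2$. For $0\ne q\in[-\frac1{2a},\frac12]$, one coordinate of $P(q)$ lies in $(-1,0)$. So the integer points of the parabola are exactly $\W_a\cup\{0\}$.
\end{proof}

We shall deform \eqref{eq} through equations of the form
\begin{equation}\label{E}
u(x)=\int_\Omega G(x,y)(f_1-af_2)(y)\,dy,\qquad f_1=\e_1h_1e^u,\quad f_2=\e_2h_2e^{-au},
\end{equation}
with $u\in C(\Omega)$, $\e_i>0$ and bounded weights $h_i\ge0$. Here $\Omega$ is $M$ or a finite disjoint union of closed unit discs. The kernel $G$ is the Green function of $M$ (restricted to $\Omega$), the kernel $-\frac1{2\pi}\log|x-y|$ acting on each disc separately, the Dirichlet Green function of the disc, or a convex combination of these. In all cases $|G|\le\frac1{2\pi}\big|\log|x-y|\big|+C$ near the diagonal, and the right-hand side of \eqref{E} is a compact map on $C(\Omega)$.

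We also fix a \emph{core} $\Omega_0$, which is either $M$ or a union of closed discs in the interior of $\Omega$. Near $\Omega_0$ the weights are smooth and positive, uniformly along each deformation. We only consider solutions for which $\Omega\setminus\Omega_0$ has mass at most $1$, and we set
$$
\s(u)=\frac1{8\pi}\left(\int_\Omega f_1,\ a^2\int_\Omega f_2\right).
$$
When $\Omega_0=M$, \eqref{E} is just \eqref{eq} with $\hat\rho=\s(u)$.

\begin{lemma}\label{l:glob}
Let $u_k$ solve \eqref{E} with $\s(u_k)\to\s$. Then $\e_{1,k},\e_{2,k}$ are bounded, and $u_k$ is locally bounded outside a finite set $S\subset\Omega_0$ of blow-up points. Let $\tau\in\Sigma$ be the sum of their local masses, so that $\tau\le\s$.
\begin{enumerate}
\item If $\e_{i,k}\to0$, then $f_{i,k}\to0$ locally uniformly outside $S$, and $\s_i=\tau_i$.
\item If $S\ne\emptyset$, then $\e_{1,k}\to0$ or $\e_{2,k}\to0$.
\end{enumerate}
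\end{lemma}

\begin{proof}
The sequence $u_k$ is bounded in $L^1$, so Jensen's inequality bounds $\e_{i,k}$. Let $S$ be the set of atoms of the limit measure with mass at least $\pi$; then $S\subset\Omega_0$. Near any other point the Brezis--Merle inequality bounds $e^{|u_k|}$ in $L^3$, and then \eqref{E} bounds $u_k$. This gives (1). Near $\Omega_0$ the densities are admissible, so (2) follows from \eqref{van}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
Suppose that $\rho_k\to\rho$ and that the solutions $u_k$ blow up. By Lemma \ref{l:glob}, $\hat\rho\ge\tau$ with equality in one coordinate, so $\rho$ is critical. Hence the solutions are bounded in $C(M)$, and elliptic estimates finish the proof.
\end{proof}

\section{The topological degree}\label{s:deg}

We compute degrees in spaces of continuous functions. For \eqref{eq}, by elliptic regularity, this gives the same value as in $\mathring H^1(M)$. If a compact group $H$ of isometries preserves the data, a superscript $H$ denotes the restriction to $H$-invariant functions. We use the following result \cite{IMV}: \emph{the degree of an $\S^1$-equivariant compact perturbation of the identity, on an invariant bounded open set, equals the degree of its restriction to the fixed subspace.}

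\subsection{The generating series}

Consider \eqref{E} with $\e_1=\e_2=\e$. Given $\tau\in\Sigma$, take $\delta>0$ smaller than the distance from $\tau$ to $\Sigma\setminus\{\tau\}$, and set
$$
\U_\tau=\Big\{u:\ |\s(u)-\tau|<\delta,\ \int_{\Omega\setminus\Omega_0}(f_1+f_2)<1\Big\}.
$$
Assume that
\begin{equation}\label{star}
\text{as $\e\to0$, solutions in $\overline{\U}_\tau$ blow up only in the interior of $\Omega_0$.}
\end{equation}
This is automatic if $\Omega_0=M$. By Lemma \ref{l:glob}, for small $\e$ the solutions in $\overline\U_\tau$ form a compact subset of $\U_\tau$. Their degree $c_\tau$ does not depend on $\e$, and it is unchanged by deformations along which \eqref{star} holds. The solutions in $\U_0$ stay bounded as $\e\to0$, so $c_0=1$.

We call $\sum c_\tau X^\tau$ the \emph{series} of the problem. For $\Omega_0=M$ we denote it by $Z_M^H$. It does not depend on the weights.

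\begin{proposition}\label{p:cob}
If $\rho$ is non-critical, then $d^H(\rho)=\langle Z^H_M,\hat\rho\rangle$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ so that every $\tau\in\Sigma$ with $\tau\le\hat\rho+(\delta,\delta)$ satisfies $\tau<\hat\rho-(\delta,\delta)$. Write $\e_i=e^{\kappa_i}$. By Lemma \ref{l:glob}(1), for large $N$ no solution of \eqref{E} satisfies
\begin{equation}\label{no}
\s(u)\le\hat\rho+(\delta,\delta),\quad\text{and}\quad \kappa_i\le-N,\ \ \s_i(u)\ge\hat\rho_i-\delta\ \text{ for some }i.
\end{equation}
Regard $\kappa_1,\kappa_2$ as unknowns, and couple \eqref{E} with
$$
(1-t)(\s_i(u)-\hat\rho_i)+t(\kappa_i+N)=0,\qquad i=1,2,\quad t\in[0,1],
$$
in the region $\{\s_i(u)<\hat\rho_i+\delta,\ \kappa_i>-N-1,\ i=1,2\}$. A solution with $\s_i(u)=\hat\rho_i+\delta$ has $\kappa_i\le-N$, and a solution with $\kappa_i=-N-1$ has $\s_i(u)\ge\hat\rho_i$. Both are excluded by \eqref{no}. The solutions in the region are bounded by Lemma \ref{l:glob}, so the degree does not depend on $t$.

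At $t=1$ it equals $\sum_{\tau<\hat\rho}c_\tau$. At $t=0$ the region contains all solutions, again by \eqref{no}. For fixed $u$, $\s_i(u)$ is increasing in $\kappa_i$, so eliminating $\kappa_1,\kappa_2$ gives $d^H(\rho)$.
\end{proof}

\subsection{Localization}

Our \emph{model problems} are posed on $\Omega=\overline B_1$, with core $\overline B_{1/2}$, the logarithmic kernel, and $h_1=h_2=e^{\lambda\phi}$. Here $\phi$ is one of
$$
\phi_{\max}=-|x|^2,\qquad\phi_{\min}=|x|^2,\qquad\phi_{\rm sad}=x_1^2-x_2^2 .
$$
If the total mass is at most $T$, then $\nabla g_i=\lambda\nabla\phi+O_T(1)$. Taking $\xi=\zeta\nabla\phi$ in \eqref{poh}, with a cut-off $\zeta\ge0$, we get
\begin{equation}\label{vir}
\lambda\int\zeta|\nabla\phi|^2(f_1+f_2)\le C_{T,\zeta},
\end{equation}
with a constant independent of $\lambda$. Each blow-up point has mass at least $8\pi$. So, for $\lambda$ large depending on $T$, all blow-up points lie in $B_{1/4}$, and \eqref{star} holds. We obtain three series $Z_{\max}^H$, $Z^H_{\min}$, $Z_{\rm sad}^H$, each coefficient being computed with $\lambda$ large.

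Let $H$ be a finite group of isometries of $M$. Let $\phi$ be an invariant Morse function whose critical points with non-trivial stabilizer are extrema. After modifying $\phi$ near its critical points, we can choose around each of them an isothermal disc $D_p\cong\overline B_1$ with the following properties. The discs are disjoint and are permuted by $H$. On $D_p$ the stabilizer $H_p$ acts orthogonally, and $\phi-\phi(p)$ is a positive multiple of the model $\phi_{\nu(p)}$ of the same type.

\begin{proposition}\label{p:loc}
With one factor for each orbit $Hp$ of critical points,
$$
Z^H_M=\prod Z_{\nu(p)}^{H_p}\big(X^{|Hp|}\big).
$$
\end{proposition}

\begin{proof}
Fix $\tau$ and take $h_1=h_2=e^{\lambda\phi}$ with $\lambda$ large. By \eqref{vir} and a partition of unity, all blow-up points lie in the discs $\frac14D_p$. By excision we may therefore take $\bigcup\frac12D_p$ as the core.

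Now multiply the weights outside $\bigcup D_p$ by a factor decreasing from $1$ to $0$. The resulting map depends only on the restriction of $u$ to $\bigcup D_p$, so we may take this set as $\Omega$. Next, join the kernel linearly to the logarithmic kernel acting on each disc separately. At the same time, remove from the weights the area density and the constants $e^{\lambda\phi(p)}$, by interpolating logarithms. Along these deformations \eqref{vir} holds near the core, with a constant independent of $\lambda$. Hence \eqref{star} holds.

We arrive at a product of model problems, one for each orbit, in which the mass on $D_p$ is counted $|Hp|$ times. The formula follows from the additivity and the product property of the degree.
\end{proof}

\subsection{The local series}

\begin{lemma}\label{l:sum}
Let $H\subset O(2)$ be a closed subgroup. Then $Z_{\max}^H$ is supported in $\{Q\le0\}$, and $Z^H_{\min}$ is supported in $\{Q\ge0\}$. The coefficients of $Z^H_{\max}$ on any horizontal or vertical line add up to zero.
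\end{lemma}

\begin{proof}
Integrating $\operatorname{div}((f_1+f_2)x)$ over $B_1$ as in \eqref{poh}, we get, for all $\e_1,\e_2$,
\begin{equation}\label{pohd}
16\pi Q(\s(u))=\lambda\int_{B_1}x\cdot\nabla\phi\,(f_1+f_2)-\int_{\partial B_1}(f_1+f_2).
\end{equation}
As $\e\to0$, the boundary term tends to zero by Lemma \ref{l:glob}(1). This proves the statements on the supports.

Let $\phi=\phi_{\max}$ and fix $s\ge0$. By \eqref{pohd}, every solution satisfies $Q(\s(u))\le0$ and $\lambda\int|x|^2(f_1+f_2)\le8\pi m(\s(u))$. So the solutions with $\s_1(u)\le s+1$ have bounded total mass, and for large $\lambda$ their mass outside the core is less than $1/2$.

Consider the open set $\{|\s_1(u)-s|<\delta\}$ with $\delta$ small. Fix $\e_1=\e$ small, and let $\e_2$ increase from $\e$. By Lemma \ref{l:glob}, the solutions in this set stay in a compact set and do not reach its boundary, and there are none for large $\e_2$. Hence the initial degree, which is $\sum_{\tau_1=s}c_\tau$, is zero. Horizontal lines are treated in the same way.
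\end{proof}

\begin{proposition}\label{p:theta}
For every finite $H\subset SO(2)$ we have $Z^H_{\max}=Z_{\min}^H=\Theta$. For the trivial group, $Z_{\rm sad}=\Theta^{-1}$. Moreover $\W_a\subset\Gamma_a$.
\end{proposition}

\begin{proof}
The circle acts on $H$-invariant functions, so we may restrict to radial ones. Radial solutions can blow up only at the origin. Thus \eqref{star} holds while $\lambda$ is deformed to $-\lambda$, and the two series coincide. Their support lies in $\Gamma_a\cup\{0\}$.

Let $c(q)$ be the coefficient at $P(q)$. By Lemma \ref{l:sum} and \eqref{refl},
$$
c(1-q)=-c(q)=c(-1/a-q)\qquad\text{for all }q\in\R .
$$
On the fundamental domain $[-\frac1{2a},\frac12]$ we have $c(0)=1$, and $c(q)=0$ for $q\ne0$ because $P(q)$ then has a negative coordinate. So the series is $\Theta$. In particular $\W_a\subset\Gamma_a$.

On a flat torus with $h_1=h_2=1$, the two circle actions reduce the computation to constant functions, and this gives $Z_M=1$. Proposition \ref{p:loc}, applied to a Morse function with four critical points, yields $\Theta^2Z_{\rm sad}^2=1$. Since both series have constant term $1$, we get $\Theta Z_{\rm sad}=1$.
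\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deg}]
By Propositions \ref{p:loc} and \ref{p:theta}, each extremum of a Morse function contributes $\Theta$ to $Z_M$, and each saddle contributes $\Theta^{-1}$. Hence $Z_M=\Theta^{\chi(M)}$, and Proposition \ref{p:cob} applies.
\end{proof}

Let $H\subset SO(3)$ be a finite group such that the sphere $\S^2/H$ has three branch points, of orders $n_1,n_2,n_3$. Choose $\phi$ with maxima over these points. The remaining critical points in the quotient have signed count $2-3$. The same proof therefore gives, on the round sphere,
\begin{equation}\label{sym}
d^H(\rho)=\Big\langle\Theta\big(X^{|H|}\big)^{-1}\prod_{j=1}^3\Theta\big(X^{|H|/n_j}\big),\ \hat\rho\Big\rangle .
\end{equation}

\section{New blow-up masses}\label{s:new}

For $n\ge1$, let $R_n\subset O(2)$ be the group of order $2n$ generated by the reflections in the lines $\arg x=j\pi/n$. Write
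$$
Z^{R_n}_{\max}=\sum\alpha_\tau X^\tau,\qquad Z_{\min}^{R_n}=\sum\beta_\tau X^\tau .
$$

\begin{lemma}\label{l:coef}
Let $n\ge2$. If $Q(n,1)<0$, then $\alpha_{(n,1)}=2$. If $Q(n,n)<0$, then $\alpha_{(n,n)}\equiv2\pmod 4$.
\end{lemma}

\begin{proof}
Let $R_n$ act on $\S^2\subset\C\times\R$, with coordinates $(w,z)$. We apply Proposition \ref{p:loc} to two functions. The first is the height $z$. The second is $|w|^2+\eta\operatorname{Re}w^{2n}$ with $\eta>0$ small. It has minima at the poles, two orbits of $n$ maxima lying on the mirrors, and one free orbit of saddles. Comparing the two products, and setting $B=Z^{R_1}_{\max}$, we get
\begin{equation}\label{WH}
Z^{R_n}_{\max}=Z^{R_n}_{\min}\,B(X^n)^2\,\Theta(X^{2n})^{-1}.
\end{equation}

Nonzero coordinates of points of $\Sigma$ are at least $1$. So, by Lemma \ref{l:sum}, the part of $B$ supported in $[0,1]^2$ is $1-X_1-X_2+bX_1X_2$ for some $b\in\Z$. In the same way, $\alpha_{(0,1)}=-1$ and $\alpha_{(n,0)}=\alpha_{(0,n)}=0$.

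We claim that $b$ is even. Since $Q(1,1)\ne0$, the $R_1$-invariant solutions in $\U_{(1,1)}$ blow up at two distinct points of the mirror, with masses $(1,0)$ and $(0,1)$. For small $\e$ they therefore split into two compact classes, according to the order of the barycenters of $f_1$ and $f_2$ on the mirror. The linear map $u(x)\mapsto u(-x)$ commutes with the equation and exchanges the classes. So the classes have the same degree, and the claim follows.

For $\tau\in[0,n]^2$, \eqref{WH} reads
$$
\alpha_\tau=\beta_\tau-2\beta_{\tau-(n,0)}-2\beta_{\tau-(0,n)}+(2+2b)\beta_{\tau-(n,n)} .
$$
Hence $\beta_{(0,1)}=-1$ and $\beta_{(n,0)}=\beta_{(0,n)}=2$. By Lemma \ref{l:sum}, $\beta_\tau=0$ whenever $Q(\tau)<0$. Under the respective assumptions this gives $\alpha_{(n,1)}=2$ and $\alpha_{(n,n)}=2b-6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:new}]
By Lemma \ref{l:int} and Proposition \ref{p:theta}, it remains to treat $a\notin\{1/2,1\}$. Set $\nu=(1+a^2)/(1-a)^2$. The function $Q(n,\cdot)$ is convex, and
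\begin{gather*}
Q(n,0)=n(n-1),\qquad Q(n,1)=n\Big(n-1-\frac2a\Big),\\
Q(n,n)=\frac{n(1-a)^2}{a^2}(n-\nu),\qquad Q(n,n+1)=\frac{n(1-a)^2}{a^2}\Big(n-\nu+\frac2{1-a}\Big).
\end{gather*}
We choose an integer $n$ which is not a first coordinate of a point of $\W_a$, together with a point $\tau^*$.

If $a<1/2$, then $\nu<5<1+2/a$. Take $n=5$ and $\tau^*=(5,1)$. Then $Q(\tau^*)<0$, while $Q(5,s)>0$ for $s=0$ and for $s\ge5$.

If $a>1/2$, then $1+2/a<5<\nu$. Let $n_0\ge5$ be the largest integer below $\nu$. If $n_0=5$, take $n=5$. Otherwise take $n\in\{n_0-1,n_0\}$. By \eqref{gaps}, in both cases we can arrange that $n$ is not a first coordinate in $\W_a$. Take $\tau^*=(n,n)$. Then $Q(\tau^*)<0$, while $Q(n,s)>0$ for $s\in\{0,1\}$ and for $s\ge n+1$.

In both cases $\alpha_{\tau^*}\ne0$ by Lemma \ref{l:coef}. By Lemma \ref{l:sum} there is $\tau=(n,\tau_2)\ne\tau^*$ with $\alpha_\tau\ne0$ and $Q(\tau)\le0$.

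We claim that an $R_n$-invariant blow-up configuration of total mass $\tau$ consists of the origin alone. The other points come in orbits of size $n$ or $2n$. Suppose that one of them has $\s_1>0$. Then there is exactly one orbit with $\s_1>0$, it has size $n$, and its local mass is $(1,0)$ or $(1,1+2a)$. Every other blow-up point has mass $(0,1)$. Hence
$$
\tau_2\in\{0,1,n\}\qquad\text{or}\qquad\tau_2\ge\min\{n+1,\ n(1+2a)\}.
$$
By the choice of $n$, this contradicts $Q(\tau)\le0$ and $\tau\ne\tau^*$. So the origin has $\s_1=n$. Since $Q(n,0)\neq0$, it has $\s_2\ge1$. Any further orbit would give $\tau_2\ge n+1$, hence $Q(\tau)>0$. The claim is proved.

Thus $\tau\in\Gamma_a\setminus\W_a$. If $a<1/2$, the smaller root of $Q(5,\cdot)$ lies in $(0,1)$, so $\tau_2$ is the larger root, as stated.

By the claim, \eqref{star} holds for this $\tau$ along any $R_n$-invariant deformation. Deforming the kernel to the Dirichlet Green function and the weights to $1$, we see that \eqref{dir} has degree $\alpha_\tau\ne0$ in $\U_\tau$. The deformations in the proof of Proposition \ref{p:loc}, with a single polar cap as the core, give the same conclusion on the round sphere with $h_1=h_2=1$. Letting $\e\to0$ produces the required sequences.
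\end{proof}

\section{Existence result with positive genus}\label{s:genus}

We follow the idea of \cite{BJMR}, expressed in terms of trigonometric moments. Let $\rho$ be non-critical and $N_i=\lfloor\hat\rho_i\rfloor$. Since $(1,0),(0,1)\in\Gamma_a$, we have $N_i<\hat\rho_i<N_i+1$. As $M$ has positive genus, there are disjoint simple closed curves $\gamma_1,\gamma_2$ and continuous maps $\pi_i:M\to\S^1\subset\C$ which restrict to homeomorphisms on $\gamma_i$ \cite[Lemma 3.1]{BJMR}. For a probability measure $\nu$ on $M$, set
$$
\mathfrak m_i(\nu)=\Big(\int_M\pi_i^j\,d\nu\Big)_{1\le j\le N_i}\in\C^{N_i}.
$$
Define
$$
\Psi(u)=\left(\mathfrak m_1\Big(\frac{e^u\,dV_g}{\int_M e^u}\Big),\ \mathfrak m_2\Big(\frac{e^{-au}\,dV_g}{\int_M e^{-au}}\Big)\right).
$$

\begin{lemma}\label{l:low}
$J_\rho$ is coercive, and in particular bounded below, on $\Psi^{-1}(0)$.
\end{lemma}

\begin{proof}
By the Vandermonde determinant, a probability measure with $\mathfrak m_i(\nu)=0$ has at least $N_i+1$ points in its support. These measures form a compact set. So there is $\theta>0$ such that each of them gives measure at least $\theta$ to each of $N_i+1$ sets at mutual distance at least $\theta$. Under this condition on the two densities, \cite[Proposition 3.4]{J} states that for every $\eta>0$
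$$
8\pi(N_1+1)\log\int_Me^u+\frac{8\pi}{a^2}(N_2+1)\log\int_Me^{-au}\le\frac{1+\eta}2\|u\|^2+C .
$$
Both logarithms are nonnegative, and $\hat\rho_i<N_i+1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:genus}]
If $N_1=N_2=0$, a minimizer exists by Lemma \ref{l:low}. So assume $N_1+N_2\ge1$.

Let $\mathcal C_i$ be the set of vectors $\mathfrak m_i(\nu)$, with $\nu$ supported on $\gamma_i$. By Carath\'eodory's theorem on trigonometric moments \cite{KS}, $\mathcal C_i$ is a convex body containing $0$ in its interior. Moreover, each boundary point comes from a unique $\nu$, and this $\nu$ has at most $N_i$ atoms. By uniqueness, $\nu$ depends continuously on the point.

Fix $r_0>0$ such that the $r_0$-neighborhoods of $\gamma_1$ and $\gamma_2$ are disjoint. For such a measure $\nu$ and for $\lambda\ge1$, set
$$
v_{\lambda,\nu}(x)=\log\int\min\Big\{\lambda^4,\ \max\big\{1,\ (r_0/d(x,y))^4\big\}\Big\}\,d\nu(y).
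$$
This function is nonnegative. It vanishes outside the neighborhood of $\gamma_i$, and it vanishes identically if $\lambda=1$. Its gradient is bounded by the largest of the functions $4d(x,y)^{-1}\mathbf 1_{\{r_0/\lambda\le d(x,y)\le r_0\}}$, where $y$ ranges over the atoms of $\nu$. Hence, uniformly in $\nu$,
$$
\int_M|\nabla v_{\lambda,\nu}|^2\le32\pi N_i\log\lambda+C,\qquad\int_Mv_{\lambda,\nu}\le C,\qquad\int_{\{d(\cdot,\gamma_i)<r_0\}}e^{v_{\lambda,\nu}}\ge\frac{\lambda^2}C .
$$
Also, the normalized density $e^{v_{\lambda,\nu}}/\int_M e^{v_{\lambda,\nu}}$ tends weakly to $\nu$ as $\lambda\to\infty$, uniformly in $\nu$.

Write the points of $\mathcal B=\mathcal C_1\times\mathcal C_2$ as $(s_1\mathfrak m_1(\nu_1),s_2\mathfrak m_2(\nu_2))$, with $s_i\in[0,1]$ and $\mathfrak m_i(\nu_i)\in\partial\mathcal C_i$. Define a continuous map $\Phi:\mathcal B\to\mathring H^1(M)$ by subtracting the average from
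$$
v_{\lambda^{s_1},\nu_1}-\frac1a\,v_{\lambda^{s_2},\nu_2}.
$$
The $i$-th term is omitted, and $s_i=0$, if $N_i=0$. The two terms have disjoint supports, so
$$
J_\rho\circ\Phi\le-16\pi\Big(s_1(\hat\rho_1-N_1)+\frac{s_2}{a^2}(\hat\rho_2-N_2)\Big)\log\lambda+C .
$$
On $\partial\mathcal B$ some $s_i$ equals $1$. Thus for large $\lambda$ the set $\Phi(\partial\mathcal B)$ lies in a sublevel $\{J_\rho\le c_1\}$ on which $\Psi\ne0$, by Lemma \ref{l:low}. On the face $s_i=1$, the $i$-th component of $\Psi\circ\Phi$ is close to $\mathfrak m_i(\nu_i)\in\partial\mathcal C_i$. So $\Psi\circ\Phi|_{\partial\mathcal B}$ is linearly homotopic to the inclusion in $\C^{N_1+N_2}\setminus\{0\}$. It follows that $\{J_\rho\le c_1\}$ is not a retract of $\{J_\rho\le c_2\}$ when $c_2>\max\{c_1,\max_{\mathcal B}J_\rho\circ\Phi\}$.

Lucia's deformation lemma \cite{Lu} states that either the first sublevel is a deformation retract of the second, or $J_{t_k\rho}$ has critical points for some sequence $t_k\to1$. So the latter holds. By Theorem \ref{th:comp}, these critical points converge to a solution of \eqref{eq}.
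\end{proof}

\section{Existence results on the sphere}\label{s:sphere}

The class of groups in the next statement comes from the theory of finite group actions on acyclic complexes \cite{Ol}. The vector field in its proof is a variant of the one in \cite{Lu}.

\begin{proposition}\label{p:smith}
Let $\rho$ be non-critical. Let $H\subset SO(3)$ be a finite group having a normal $p$-subgroup $H_0$ with $H/H_0$ cyclic. If $d^H(\rho)\ne0$ on the round sphere, then \eqref{eq} has a solution on the sphere for every metric and all weights.
\end{proposition}

\begin{proof}
By uniformization, $g=e^{2\varphi}g_0$ with $g_0$ round of area one. Let $\Delta_{g_0}\psi=e^{2\varphi}-1$. Replacing $u$ by $u-(\rho_1-a\rho_2)\psi$ changes only the weights, so we may assume $g=g_0$. Let $J_t$ be the functional with weights $h_1^t,h_2^t$, for $t\in[0,1]$. Suppose that $J_1$ has no critical points.

\emph{Step 1: finite-dimensional reduction.} The zeros of $\nabla J_t(u)+su$ solve \eqref{eq} with parameter $\rho/(1+s)$. By Theorem \ref{th:comp} there are $\delta,R>0$ such that all these zeros satisfy $\|u\|<R$ when $|s|\le\delta$. Set
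$$
J_t^\pm(u)=J_t(u)\pm\frac\delta2\|u\|^2 .
$$
Choose $T$ with $|J_t|+\frac\delta2\|u\|^2<T$ on $\overline B_{R+1}$ for all $t$, and choose $R'>\sqrt{2T/\delta}$.

Each $\nabla J_t$ is a compact perturbation of the identity. So we can restrict all the functionals to the space $E$ of spherical harmonics with zero average up to a large degree, keeping the following properties:
\begin{itemize}
\item $\nabla J_t(u)+su\ne0$ for $R\le\|u\|\le R'$ and $|s|\le\delta$;
\item $J_1$ has no critical points in $\overline B_{R'}$;
\item the Brouwer degree of $\nabla J_0$ on $E^H\cap B_{R'}$ is $d^H(\rho)$.
\end{itemize}
From now on we work in $E$.

\emph{Step 2: the Conley index.} For $R\le\|u\|\le R'$, let $w_t(u)$ be the point of least norm on the segment $\{\nabla J_t(u)+su:|s|\le\delta\}$. It is locally Lipschitz in $u$, and
$$
\langle w_t(u),\nabla J_t(u)+su\rangle\ge\|w_t(u)\|^2>0\qquad\text{for }|s|\le\delta .
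$$
Using a cut-off in $\|u\|$, let $W_t$ interpolate between $\nabla J_t$ on $\overline B_R$ and $w_t$ outside $B_{R+1}$. Along the flow of $-W_t$, the function $J_t$ strictly decreases on non-constant orbits. Outside $B_{R+1}$, both $J_t^+$ and $J_t^-$ have negative derivative.

An orbit which stays in $\overline B_{R'}$ for all times accumulates, in both time directions, on critical points in $B_R$. Therefore it satisfies $J_t^+<T$ and $J_t^->-T$, and so $\|u\|^2<2T/\delta$. Thus $\overline B_{R'}$ is an isolating neighborhood for every $t$. By the continuation theorem \cite{Co}, its Conley index does not depend on $t$. The index is trivial, because the invariant set is empty for $t=1$.

For $t=0$ the flow is $H$-equivariant, and
$$
\mathcal N=\{J_0^+\le T,\ J_0^-\ge-T\},\qquad\mathcal L=\mathcal N\cap\{J_0^-=-T\}
$$
are an $H$-invariant isolating block in $B_{R'}$ and its exit set. Hence $H_*(\mathcal N,\mathcal L;\Z)=0$.

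\emph{Step 3: fixed point sets.} The function $J_0$ is real analytic on $E$, so $(\mathcal N,\mathcal L)$ is a compact semianalytic pair. Triangulate its subanalytic image in $E/H$ compatibly with the orbit types \cite{Hi}, and lift the triangulation. This makes $(\mathcal N,\mathcal L)$ a finite $H$-complex.

By Smith's theorem \cite[Chapter III]{Br}, the fixed point pair of a $p$-group acting on a finite mod $p$ acyclic pair is mod $p$ acyclic. So $(\mathcal N^{H_0},\mathcal L^{H_0})$ is mod $p$ acyclic, hence rationally acyclic. A generator of $H/H_0$ therefore has Lefschetz number zero on this pair. For a map of finite order, the Lefschetz number is the Euler characteristic of the fixed point pair. Thus $\chi(\mathcal N^H,\mathcal L^H)=0$.

On the other hand, $(\mathcal N^H,\mathcal L^H)$ is an index pair for the flow in $E^H$. By the Poincar\'e--Hopf formula for the Conley index \cite{Mc}, its Euler characteristic is the degree of $W_0$ on $E^H\cap B_{R'}$. This degree is $d^H(\rho)\neq0$, a contradiction.
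\end{proof}

The proposition applies to the tetrahedral group, which has a normal subgroup of order $4$ and index $3$. It also applies to the dihedral rotation group $D_n$ of order $2n$, when $n$ is a prime power. Their branch orders are $(2,3,3)$ and $(2,2,n)$, respectively.

\begin{proof}[Proof of Theorem \ref{th:sphere}]
By Proposition \ref{p:smith}, in each case it suffices to find one of these groups for which \eqref{sym} is not zero. We write $x=X_1$ and $y=X_2$.

\medskip
\noindent\textbf{Proof of (1).} Take $H=D_2$. Put $t=xy$ and $(z)=\prod_{j\ge0}(1-zt^j)$. For $a=1$, Jacobi's triple product identity gives
$$
\Theta=\sum_{q\in\Z}(-1)^qx^{q(q+1)/2}y^{q(q-1)/2}=(x)(y)(t),\qquad\Theta(X^2)=\Theta\cdot(-x)(-y)(-t).
$$
By \eqref{sym}, $d^H(\rho)$ is the coefficient of $x^{\lfloor\hat\rho_1/2\rfloor}y^{\lfloor\hat\rho_2/2\rfloor}$ in
$$
\mathcal F(x,y)=\frac{\Theta^3}{(1-x)(1-y)\,\Theta(X^2)}=\frac{(x)^2(y)^2(t)^2}{(1-x)(1-y)\,(-x)(-y)(-t)} .
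$$
Kronecker's identity, a case of Ramanujan's ${}_1\psi_1$ sum \cite[Section 5.2]{GR}, states that
$$
\sum_{n\in\Z}\frac{x^n}{1-bt^n}=\frac{(t)^2(bx)(t/bx)}{(x)(t/x)(b)(t/b)},\qquad|t|<|x|<1 .
$$
For $b=-1$ it becomes
$$
\frac{(-x)(-y)(t)^2}{(x)(y)(-t)^2}=1+2\sum_{n\ge1}\frac{x^n+y^n}{1+t^n}.
$$
Consequently
$$
\mathcal F(-x,-y)=\prod_{j\ge1}(1+xt^j)(1+yt^j)\cdot\Bigg[\prod_{j\ge1}(1+t^j)+2\sum_{n\ge1}(x^n+y^n)\prod_{j\ge1,\ j\ne n}(1+t^j)\Bigg].
$$
Both factors have nonnegative coefficients, and the first has constant term $1$. The bracket contains every $t^j$, $x^n$ and $y^n$ with a positive coefficient. For $n,j\ge1$, the monomial $x^nt^j$ arises from $xt^j$ in the first factor and $x^{n-1}$ in the bracket. The same holds for $y^nt^j$. These are all the monomials in $x,y$, so no coefficient of $\mathcal F$ vanishes.

\medskip
\noindent\textbf{Proof of (2).} For the tetrahedral group, the series in \eqref{sym} is $\Theta(X^4)^2\Theta(X^6)\Theta(X^{12})^{-1}$. If $\hat\rho_2<4$, no term containing $y$ contributes, so we may replace $\Theta$ by $1-x$. With $z=x^2$, the degree is the coefficient of $z^{\lfloor\hat\rho_1/2\rfloor}$ in
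$$
\frac{(1-z^2)^2(1-z^3)}{(1-z)(1-z^6)}=\frac{1-z^2}{1-z+z^2}.
$$
After the constant term $1$, the coefficients repeat the block $1,-1,-2,-1,1,2$. None of them is zero. The case $\hat\rho_1<4$ is symmetric.

\medskip
\noindent\textbf{Proof of (3).} Fix $\hat\rho_2$ and set $e(s)=\langle\Theta(X^2),(s,\hat\rho_2)\rangle$. Consider the values $q\in\omega\Z\cup(1+\omega\Z)$ with $2P_2(q)<\hat\rho_2$. They form a finite set, invariant under $q\mapsto1-q$, and this map reverses the sign of the corresponding term of $\Theta$. Let $q^*\ge1$ be the largest of them, and let $s^*=2P_1(q^*)$.

Since $P_1$ is an increasing function of $|q+\frac1{2a}|$, its maximum on this set is attained only at $q^*$. By \eqref{gaps}, its other values are smaller by at least $1$. Hence
$$
e(s)=0\ \text{ for }s\notin(0,s^*],\qquad e(s)=\pm1\ \text{ for }s\in(s^*-2,s^*].
$$
Choose an integer $N$ with $\hat\rho_1-N\in(s^*-2,s^*]$, and let $\ell=\lceil\max\{s^*,\hat\rho_2\}\rceil$. If $\hat\rho_1$ is large, then $N>\operatorname{lcm}(1,\dots,\ell)$. So $N$ is divisible by a prime power $n>\ell$.

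For $H=D_n$, the series in \eqref{sym} is $\Theta(X^2)\Theta(X^n)^2\Theta(X^{2n})^{-1}$. Since $n>\hat\rho_2$, the product of the last two factors may be replaced by $(1-x^n)/(1+x^n)$. Therefore
$$
d^H(\rho)=e(\hat\rho_1)+2\sum_{j\ge1}(-1)^je(\hat\rho_1-jn).
$$
Since $n>s^*$, only the term with $jn=N$ is nonzero. Thus $d^H(\rho)=\pm2$.

\medskip
\noindent\textbf{Proof of (4).} Exchange the two coordinates in the proof of (3), using the reflection $q\mapsto-1/a-q$ and the smallest $q$ in place of the largest. By \eqref{gaps}, we now have $e=\pm1$ on a half-open interval of length $\min\{2,4a\}$. This length is at least $1$ when $a\ge1/4$, so the integer $N$ can still be chosen. The rest of the argument is unchanged.
\end{proof}

\end{document}
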